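# Single-shot cores of atomic dark solitons and the order of density correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of density correlation function that decides whether a dark soliton with an uncertain position keeps its core in single-shot images. For a condensate with $n\gg1$ atoms per healing length and a soliton spread over $n^\alpha$ healing lengths, the order is exactly $2\lceil2\alpha\rceil$ when $\alpha>1/2$ and $2\alpha$ is not an integer. At this order an inequality valid for all many-body states forces the core to appear in almost every shot. One order lower, the correlation functions are reproduced exactly by a state whose images are almost always flat. We also show that excluding a soliton from a ring of $n^\alpha$ healing lengths, for non-integer $\alpha$, requires exactly the order $2\lceil\alpha\rceil$.

## 1. Introduction

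Dark solitons are prepared in ultra-cold Bose gases by phase imprinting and are observed as notches in images of the atom cloud [1–3]. Each image is a single measurement of the atom positions, while many-body calculations usually provide averages over such measurements. The two can look very different. Quantum fluctuations make the soliton position uncertain, so that the averaged density flattens even if every image contains a deep notch [4, 5].

Mishmash and Carr inferred from a flattening pair-correlation function that the core also fills in single shots [6]. Martin and Ruostekoski [7] found only weak filling in individual truncated Wigner trajectories, although the averaged density and pair correlations were smeared out. They also gave a lattice example in which a filled core and a drifting empty core have approximately the same pair correlations. Dziarmaga, Deuar and Sacha raised a similar objection [8] (see also the reply [9]). Later simulations of position measurements displayed the soliton directly [10, 11], and its appearance has been attributed to correlations of very high order [10, 12]. Averaged densities continue to be used to assign lifetimes to quantum solitons [13]. To our knowledge, the order at which averaged quantities do determine the single-shot core has not been established.

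Here we find this order. It grows in steps of two with the logarithm of the position uncertainty, and it is only four as long as the uncertainty, in healing lengths, is well below the number of atoms per healing length. Sufficiency follows from an inequality that makes no assumption about the state. For necessity we construct states that have exactly the correlation functions of the soliton but almost never show it. We then solve the opposite problem, of proving that the core has disappeared. This takes roughly half the order, and in short systems the pair-correlation function is enough. No phase-space approximation or numerical calculation is used.

Several ingredients have precedents. Correlation functions have been used to diagnose single-shot interference patterns [14]. Third moments identify a generic signal that is known in advance to be a single, randomly shifted profile [15], whereas we allow every competing state. Finitely many correlation functions generally do not fix a point process [16], and matching moments is a standard route to lower bounds in statistics and computer science [17, 18]. Our construction uses integer sets with equal power sums, as in the Prouhet–Tarry–Escott problem [19].

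## 2. Dark solitons in single-shot experiments

We consider $N$ bosons on a ring of circumference $L$ and measure lengths in healing lengths. The number of atoms per healing length is $n=N/L=\gamma_{\rm int}^{-1/2}$, where $\gamma_{\rm int}$ is the dimensionless 1D interaction parameter. A soliton at $X$ with phase jump $\phi_c$ has the density $\rho_b[1-u(x-X)]$, where [20]

$$u(x)=\kappa^2\,{\rm sech}^2(\kappa x),\qquad \kappa=\sin(\phi_c/2),\qquad \rho_b=\frac{N}{L-\int u}. \tag{1}$$

We take $u$ on $|x|\le L/2$ and continue it periodically. The soliton is black for $\kappa=1$ and grey for $0<\kappa<1$.

Our reference state, the *wandering soliton*, is a mixture of condensates with different $X$. It is the incoherent counterpart of the states used in [8, 12]. The atom positions have the probability density

$$P(x_1,\dots,x_N)=\Big\langle\prod_{i=1}^N\frac{1-u(x_i-X)}{L-\int u}\Big\rangle_X . \tag{2}$$

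Here $X=\Delta Z$ modulo $L$, and $Z$ has a fixed, piecewise continuous probability density, e.g., Gaussian or uniform. We study the limit

$$n\to\infty,\qquad \Delta=n^\alpha,\qquad \Delta\le L\le n^{\alpha'}, \tag{3}$$

with $\kappa$, $\alpha>0$ and $\alpha'$ fixed.

The imaging system has a smooth, compactly supported point-spread function $\chi\ge0$, of unit integral and any fixed width. One shot gives the image

$$Y(x)=\rho_b^{-1}\sum_i\chi(x-x_i),$$

and an ideal soliton at the origin gives $Y_s=1-\chi*u$. For any fixed $R$, we compare both the core density and the surrounding profile using

$$D(x)=[Y(x)-Y_s(0)]^2+\int_{-R}^{R}[Y(x+y)-Y_s(y)]^2\,dy. \tag{4}$$

A shot *shows the soliton* if $D(x)\le\delta^2$ for some $x$. It is *flat* if $\max|Y-1|\le\delta$. For small $\delta$ these outcomes exclude each other. A statement holds in *almost every shot* if its probability tends to one for every fixed $\delta>0$.

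The density correlation function of order $k$ is

$$G_k(x_1,\dots,x_k)=\langle\hat\psi^\dagger(x_1)\cdots\hat\psi^\dagger(x_k)\hat\psi(x_k)\cdots\hat\psi(x_1)\rangle .$$

At fixed $N$ it determines all lower orders. We call order $k$ *conclusive* if every sequence of $N$-boson states with the same $G_k$ as (2) shows the soliton in almost every shot. We call it *blind* if some such sequence is flat in almost every shot.

In section 4 we prove that, for $\alpha>1/2$ with $2\alpha$ not an integer and for all $0<\kappa\le1$, the order

$$\boxed{k_s=2\lceil2\alpha\rceil} \tag{5}$$

is conclusive and the order $k_s-1$ is blind. For $\alpha\le1/2$, order four is conclusive, and order three is blind for every grey soliton.

In section 5 the reference state is instead a uniform condensate, with $L=n^\alpha$ and $\alpha$ not an integer. We prove that its correlation function of order

$$\boxed{k_f=2\lceil\alpha\rceil} \tag{6}$$

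forces almost every shot to be flat. Its correlation function of order $k_f-1$ is shared by a state that shows the soliton in almost every shot. The first few steps are as follows.

| Range of $\alpha$ | Order $k_s$ to establish the core | Order $k_f$ to exclude it |
|---|---|---|
| $1/2<\alpha<1$ | 4 | 2 |
| $1<\alpha<3/2$ | 6 | 4 |
| $3/2<\alpha<2$ | 8 | 4 |
| $2<\alpha<5/2$ | 10 | 6 |

The steps have a simple origin. The soliton contributes an amount of order one to the integral of the $a$th power of the density deficit. The corresponding scale for shot noise is $\Delta n^{-a/2}$, so the soliton dominates when $a>2\alpha$. To show that it is present in almost every shot we need the variance of this integral, which has order $2a$.

## 3. Shot noise and atom counts

The expectation value of any polynomial of degree at most $k$ in sums $\sum_if(x_i)$ is determined by $G_k$. Conversely, every symmetric probability density $P$ is the position distribution of the bosonic wavefunction $\sqrt P$. It is therefore enough to construct competing states as probability densities. Below, $\|\zeta\|_p=\langle|\zeta|^p\rangle^{1/p}$, and $C,c$ are positive constants independent of $n$.

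For independent centred random variables and $p\ge2$, Rosenthal's inequality [21] states that

$$\Big\langle\Big|\sum_i\zeta_i\Big|^p\Big\rangle\le C_p\Big[\Big(\sum_i\langle\zeta_i^2\rangle\Big)^{p/2}+\sum_i\langle|\zeta_i|^p\rangle\Big].$$

Suppose that the atoms are independent, not necessarily identically distributed, with total mean density at most $Cn$. If $\max|f|$ and $\int f^2$ are bounded, the inequality gives

$$\Big\|\rho_b^{-1}\sum_i\big[f(x-x_i)-\langle f(x-x_i)\rangle\big]\Big\|_p\le Cn^{-1/2}. \tag{7}$$

For a smooth real periodic function $z$, even $p$ and $L\ge1$, we also have

$$\max z^p\le\frac1L\int z^p+p\int|z|^{p-1}|z'|\le p\int\big(z^p+z'^p\big). \tag{8}$$

Taking $z=Y-\langle Y\rangle$ gives $\langle\max z^p\rangle\le CLn^{-p/2}$, which vanishes for large $p$ by (3). The image of independent atoms thus approaches its mean uniformly, in probability.

We will need to rearrange atom counts without changing their power sums. Fix $a\ge1$, let $\lambda$ be large, and let $T$ be the set of integers with $|t-\lambda|\le\sqrt\lambda$. For every integer $t_*\in[0,3\lambda]$ there are *integers* $d_t$, $t\in T$, such that

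$$\sum_{t\in T}d_t\,q(t)=q(t_*)\quad\text{for all polynomials $q$ of degree}\le a,\qquad |d_t|\le C\lambda^{(a-1)/2}. \tag{9}$$

To prove this, we first find a small real solution. Let $e=\lfloor|T|/(a+1)\rfloor$, and split the first $(a+1)e$ points of $T$ into $e$ arithmetic progressions of step $e$. Lagrange extrapolation from one progression to $t_*$ has coefficients bounded by $(3\lambda/e)^a$. Averaging over the progressions gives a real solution $d'$ with

$$|d'_t|\le(3\lambda/e)^a/e\le C\lambda^{(a-1)/2}.$$

Newton's forward-difference formula at $t_0=\min T$ gives a second solution $d''$. This one may be large, but it is integer, because the binomial coefficients $\binom{t_*-t_0}{j}$ are integers. The difference of the two solutions annihilates polynomials of degree at most $a$, so

$$\sum_t(d'_t-d''_t)\,z^{t-t_0}=(z-1)^{a+1}Q(z)$$

for a real polynomial $Q$. Round the coefficients of $Q$ to the nearest integers, and add the coefficients of the resulting product to $d''$. This gives an integer solution supported on $T$, with $|d_t-d'_t|\le2^a$, and proves (9).

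## 4. Isolated soliton with an uncertain position

### 4.1. Soliton core from correlations of order $2a$

Fix an integer $a\ge2$. For a filter $f$ we define the measured density deficit

$$y_f(x)=\int f-\rho_b^{-1}\sum_if(x-x_i).$$

In the state (2) its mean at given $X$ is $(f*u)(x-X)$. We choose filters that turn the soliton into a narrow peak,

$$g(x)=\left[\frac{\sin(\pi x/\epsilon)}{(L/\epsilon)\sin(\pi x/L)}\right]^2 .$$

The width $\epsilon<1$ is held fixed as $n\to\infty$, apart from a vanishing adjustment that makes $L/\epsilon$ an integer. This Fejér kernel satisfies $\int g=\epsilon$ and $g\le\min(1,\epsilon^2/4x^2)$, and $g\ge4/\pi^2$ for $|x|\le\epsilon/2$.

The Fourier components of $g$ and $g^2$ are bounded by $\epsilon$ and vanish for $|q|\ge4\pi/\epsilon$. Those of the soliton are

$$\tilde u(q)=\frac{\pi q}{\sinh(\pi q/2\kappa)}+O(e^{-\kappa L}),$$

and are bounded away from zero in this band. Dividing by $\tilde u$ defines real filters with

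$$f_1*u=g,\qquad f_2*u=g^2 .$$

Each has at most $4L/\epsilon$ Fourier components, so $\max|f_j|$ and $\int f_j^2$ are bounded independently of $L$. We write $v=y_{f_1}$ and $w=y_{f_2}$. Without noise, $v$ is a peak at the soliton position and $w=v^2$.

Let $W$ be the arc of length $\min(L,2\Delta\ln n)$ centred at the origin. Let $b$ be the even member of $\{a,a+1\}$, and set

$$I_0=\int g^b\ge c\epsilon,\qquad I=\int_Wv^b,\qquad S=\begin{cases}I,&a\text{ even},\\[2pt] \int_Ww\,v^{a-1},&a\text{ odd}.\end{cases}$$

We use the four expectation values

$$V=\langle(S-I_0)^2\rangle,\quad F=\Big\langle\int_Wv^bD\Big\rangle,\quad A=\Big\langle\int_W(w-v^2)^2v^{a-1}\Big\rangle,\quad B=\Big\langle\int_Wv^{a-1}\Big\rangle. \tag{10}$$

The last two are needed only for odd $a$, and we set $AB=0$ for even $a$. The degrees are $2a$, $b+2$, $a+3$ and $a-1$, respectively. Each quantity that is used therefore has degree at most $2a$ and is determined by $G_{2a}$.

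For odd $a$ we have $S-I=\int_W(w-v^2)v^{a-1}$, with $v^{a-1}\ge0$. The Cauchy–Schwarz inequality then gives, for either parity,

$$\langle|I-I_0|\rangle\le\sqrt V+\sqrt{AB}.$$

If a shot does not show the soliton, then $D>\delta^2$ everywhere. Hence either $I<I_0/2$ or $\int_Wv^bD\ge\delta^2I_0/2$. Applying Markov's inequality to both events, we obtain **for every state**

$$\boxed{\ \Pr(\text{the shot does not show the soliton})\le\frac{2}{I_0}\Big(\sqrt V+\sqrt{AB}+\frac{F}{\delta^2}\Big).\ } \tag{11}$$

We evaluate the right-hand side under a condition weaker than (2). Suppose that each shot has an associated position $X$, distributed as in section 2, and that conditionally on $X$

$$\|y_f(x)-(f*u)(x-X)\|_{2a}\le\sigma\le1\qquad\text{for all $x$ and } f=f_1,f_2,\chi. \tag{12}$$

The noise may be arbitrarily correlated between different points. By (7), the wandering soliton satisfies (12) with $\sigma=C_\epsilon n^{-1/2}$. In the following estimates $C$ is independent of $\epsilon$.

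Write $g_X=g(x-X)$, $v=g_X+\eta_1$ and $w=g_X^2+\eta_2$. The integrand of $S$ equals $g_X^b$ plus terms containing noise. One of these terms is a product of $a$ noise factors, and each of the others contains at least one factor $g_X$. The Hölder and Minkowski inequalities give

$$\sqrt V\le C(\sigma+|W|\sigma^a)+o(1). \tag{13}$$

The last term is the part of $\int g_X^b$ outside $W$. It vanishes in mean square because it is bounded by $I_0$ and $\Pr(|Z|>\frac12\ln n)\to0$.

For odd $a$ we have $w-v^2=\eta_2-2g_X\eta_1-\eta_1^2$. Since $a+3\le2a$, Hölder's inequality gives

$$A\le C(\sigma^2+|W|\sigma^{a+1}),\qquad B\le C(1+|W|\sigma^{a-1}).$$

Although $B$ may be large, the product satisfies

$$AB\le C(\sigma+|W|\sigma^a)^2. \tag{14}$$

Finally, $Y_s$ is bounded and Lipschitz continuous, so the noise-free value of $D(x)$ is at most $C\min(|x-X|^2,1)$, with distance measured on the ring. At given $X$,

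$$\langle v^bD\rangle\le C\,(g_X^b+\sigma^b)\,\big[\min(|x-X|^2,1)+\sigma^2\big].$$

Since $b\ge2$, we have $\int x^2g^b\le C\epsilon^3$, and hence

$$F\le C(\epsilon^3+\sigma^2+|W|\sigma^a). \tag{15}$$

For the wandering soliton, $|W|\sigma^a\le C_\epsilon n^{\alpha-a/2}\ln n$, which vanishes when $a>2\alpha$. By (13)–(15), the right-hand side of (11) then has upper limit at most $C\epsilon^2/\delta^2$. It takes the same value in every state with the same $G_{2a}$. The left-hand side does not depend on $\epsilon$, so letting $\epsilon\to0$ shows that it tends to zero.

Order $2a$ is therefore conclusive whenever $a\ge2$ and $a>2\alpha$. This proves the sufficiency of (5), and of order four for $\alpha\le1/2$.

### 4.2. Flat images with the correlations of a soliton

We now show that order $2a+1$ is blind for every integer $a$ with $1\le a<2\alpha$. We first represent the soliton as one empty cell among many equivalent cells. Set

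$$\ell=(\ln n)^2,\qquad K=\lfloor\Delta/(\ln n)^3\rfloor .$$

Let $h(x)$ equal $u(x)$ for $|x|<\ell/2$ and zero elsewhere. Then

$$\frac{1-u}{L-\int u}\ge[1-u(\ell/2)]\,\frac{1-h}{L-\int h},\qquad [1-u(\ell/2)]^N\to1, \tag{16}$$

where the limit follows from $u(\ell/2)\le4e^{-\kappa\ell}$ and (3).

Next divide the real line into intervals of length $K\ell$, and replace the density of $\Delta Z$ on each interval by its infimum there. Since $K\ell/\Delta\to0$, the retained weight tends to one by Fatou's lemma. Within the retained part, $X=\theta+j_0\ell$, where $j_0$ is uniform on $\{1,\dots,K\}$ and independent of the offset $\theta$. Together with (16), this gives the exact decomposition

$$P=\omega P'+(1-\omega)P'',\qquad \omega\to1. \tag{17}$$

Here $P'$ is (2) with the profile $h$ and this distribution of $X$, and $P''$ is another symmetric probability density. We modify only $P'$, so the truncation causes no error in the correlation functions.

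The functions $h_j(x)=h(x-\theta-j\ell)$ have disjoint supports on the ring. Thus $r=1-\sum_{j=1}^Kh_j$ is non-negative, and

$$1-h_{j_0}=r+\sum_{j\ne j_0}h_j .$$

A shot of $P'$ can consequently be generated in two steps. First distribute the atoms multinomially, with $m_0$ atoms in a reservoir, $m_j$ atoms in cell $j$, and none in cell $j_0$. Then place them independently, with densities $r/\int r$ and $h_j/\int h$, and label them in random order. The counts are independent of $\theta$, and their distribution is invariant under permutations of the cells. Each cell other than $j_0$ has the mean count

$$\lambda=\frac{N\int h}{L-\int h}=2\kappa n\,[1+o(1)].$$

At given $\theta$ and given counts, $G_k$ is a polynomial of degree $k$ in $m_1,\dots,m_K$, since $m_0=N-\sum_{j\ge1} m_j$. Averaging over permutations makes this polynomial symmetric. Hence $G_k$ depends on the distribution of counts only through

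$$\langle s_{p_1}s_{p_2}\cdots\rangle,\qquad p_1+p_2+\dots\le k,\qquad s_p=\sum_{j=1}^Km_j^p. \tag{18}$$

Let $M_t$ be the number of cells containing exactly $t$ atoms. We call a set of counts *regular* if

$$|m_j-\lambda|\le\lambda^{2/3}\quad(j\ne j_0),\qquad M_t\ge cK/\sqrt\lambda\quad(t\in T). \tag{19}$$

For small enough $c$, the counts are regular with probability tending to one. To see this, first take independent Poisson counts with the same means, including the reservoir. The first condition fails for a given cell with probability at most $2\exp(-\lambda^{1/3}/3)$. Each $M_t$ with $t\in T$ is binomial, with mean at least a constant times $K/\sqrt\lambda$, and falls below half its mean with probability at most $\exp(-\langle M_t\rangle/8)$.

Because $\alpha>1/2$, both bounds are smaller than every power of $n$, even after summing over $j$ and $t$. The multinomial distribution is obtained by conditioning on the total being $N$. This event has probability at least $c/\sqrt N$, so the conclusion survives the conditioning.

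Now use (9) with $t_*=0$, and define an integer change of the histogram,

$$H_0=-1,\qquad H_t=d_t\quad(t\in T),\qquad H_t=0\quad\text{otherwise}.$$

It satisfies $\sum_tH_t\,t^p=0$ for $p=0,\dots,a$. Since $a<2\alpha$, we have $K/\lambda^{a/2}\to\infty$. By (9) and (19), we can choose integers $\nu\to\infty$ such that $\nu|d_t|\le M_t$ for every regular set of counts and every $t\in T$.

We leave irregular counts unchanged. For regular counts we make the replacement

$$M\ \longrightarrow\ \begin{cases}M+H&\text{with probability }\nu/(\nu+1),\\ M-\nu H&\text{with probability }1/(\nu+1),\end{cases} \tag{20}$$

and assign the new counts to the cells in random order. Both outcomes are non-negative integer histograms. They preserve the number of cells, the number of atoms, and each of $s_1,\dots,s_a$ exactly.

The mean change of the histogram in (20) is zero. The conditional mean of every higher power sum is therefore preserved as well. A product in (18) of total degree at most $2a+1$ contains *at most one* factor $s_p$ with $p>a$, so its expectation value is unchanged. Placing the atoms as before and restoring $P''$ in (17), we obtain a state with **exactly the same $G_1,\dots,G_{2a+1}$** as the wandering soliton.

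It remains to examine its images. The first outcome in (20) occurs with probability tending to one. It has no empty cell, and all its counts lie within $\lambda^{2/3}$ of $\lambda$. Moreover, $K/L\to0$ implies $m_0=N[1-o(1)]$ and $\int r=L[1-o(1)]$. The mean density at given counts is therefore

$$\frac{m_0}{\int r}\,r(x)+\sum_j\frac{m_j}{\int h}\,h_j(x)=n\,[1+o(1)], \tag{21}$$

uniformly in $x$. By (7) and (8), almost every shot is flat. The remaining correlations of the soliton are carried by a vanishing fraction of shots, each containing $\nu+1$ solitons.

Taking $a=\lceil2\alpha\rceil-1$ shows that order $k_s-1$ is blind and completes the proof of (5).

### 4.3. Small position uncertainty

For $\alpha\le1/2$ the counts need not be regular, but (17) still holds. We replace $P'$ by a mixture of condensates with one-atom densities

$$\frac{1-\sum_j(K^{-1}+\tau_j)h_j(x)}{L-\int h},\qquad \sum_j\tau_j=0 .$$

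For a permutation-invariant distribution of the $\tau_j$, the function $G_3$ depends only on $\langle\sum_j\tau_j^2\rangle$ and $\langle\sum_j\tau_j^3\rangle$. The state $P'$ has $\tau_j=\delta_{jj_0}-1/K$, for which these equal $1-1/K$ and $(1-1/K)(1-2/K)$.

Let $\nu=\lfloor\sqrt K\rfloor$. With probability $1-p_*$ we take all $\tau_j=0$. Otherwise we choose $\nu$ cells at random, and set $\tau_j=\vartheta(1-\nu/K)$ in those cells and $\tau_j=-\vartheta\nu/K$ in the rest. The two moments become $p_*\vartheta^2\nu(1-\nu/K)$ and $p_*\vartheta^3\nu(1-\nu/K)(1-2\nu/K)$. Both are matched by

$$\vartheta=\frac{K-2}{K-2\nu}\to1,\qquad p_*=\frac{1-1/K}{\vartheta^2\nu(1-\nu/K)}\to0 .$$

For $\kappa<1$ the densities are non-negative at large $n$, because $h\le\kappa^2$. The shots with all $\tau_j=0$ are asymptotically flat, so order three is blind.

For $\kappa=1$, taking $\vartheta=1/2$ in the formula for $p_*$ matches the second moment and shows that order two is blind. We do not decide whether order three is conclusive for an exactly black soliton with $\alpha\le1/2$.

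## 5. Filled soliton core

We now take a uniform condensate on a ring of length $L=n^\alpha$ as the reference state. For even $k$, (8) gives, in every state,

$$\Pr(\max|Y-1|>\delta)\le\frac{k}{\delta^k}\int\big\langle(Y-1)^k+Y'^k\big\rangle . \tag{22}$$

The right-hand side is determined by $G_k$. In the uniform condensate $\langle Y\rangle=1+O(1/L)$, so by (7) the integral is at most $C(Ln^{-k/2}+L^{1-k})$. This vanishes for $k=2\lceil\alpha\rceil$ and non-integer $\alpha$, which proves the sufficiency of (6).

For $\alpha<1$, order one cannot suffice, since a soliton distributed uniformly around the ring has $G_1=n$. For $\alpha>1$ we use the cells of section 4.2, with $\Delta=L$ and no empty cell. The mean count is now $\lambda=n\int h$, and the same argument shows that (19) holds for all cells with probability tending to one.

Set $a=2\lfloor\alpha\rfloor$, which is even and smaller than $2\alpha$. Let $H^{(t_*)}$ be the histogram change that adds one cell with $t_*$ atoms and subtracts the coefficients $d_t$ of (9). For regular counts we consider the two changes

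$$H^{(0)}\qquad\text{and}\qquad H^{(0)}+H^{(\lfloor3\lambda\rfloor)} .$$

Both give non-negative histograms, since $K/\lambda^{a/2}\to\infty$. Both create an empty cell and preserve $s_0,\dots,s_a$. The change in $s_{a+1}$ therefore equals the change in $\sum_j(m_j-\lambda)^{a+1}$. By (9), the counts in $T$ contribute only $O(\lambda^{a+1/2})$ to it. As $a+1$ is odd, the two changes in $s_{a+1}$ are

$$-\lambda^{a+1}[1+o(1)]\qquad\text{and}\qquad(2^{a+1}-1)\lambda^{a+1}[1+o(1)] .$$

They have opposite signs, so we can choose between them at random with zero mean change. At total degree at most $a+1$, the sum $s_{a+1}$ occurs in (18) only on its own. Thus $G_{a+1}$ is exactly that of the uniform condensate.

Nevertheless, almost every shot now has an empty cell. At given counts the mean density within that cell is $n(1-u)[1+o(1)]$, and the cell length $\ell$ diverges. By (7) and (8), almost every shot shows the soliton. Since $a+1=k_f-1$, this completes the proof of (6).

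This result specifies when an inference from pair correlations, such as that debated in [6–9], can be justified. For $\alpha<1$, that is, when $N$ is much larger than $L^2$, the pair-correlation function of a uniform condensate does imply flat single shots. It must be known accurately, because a soliton spread over the whole ring changes $G_2/n^2$ only by $O(1/L)$. For $\alpha>1$, even exact knowledge of $G_2$ and $G_3$ is insufficient.

## 6. Spreading soliton in an interacting gas

In terms of the interaction parameter, (5) reads

$$k_s=2\left\lceil\frac{4\ln\Delta}{\ln(1/\gamma_{\rm int})}\right\rceil .$$

The collective-coordinate description [5, 10] predicts ballistic spreading, $\Delta\sim t/\sqrt n$, with $t$ in units of $\hbar/\mu$ and $\mu$ the chemical potential. If the gas is modelled by (2) with this width, the averaged density starts to flatten at $t\sim n^{1/2}$. Fourth-order correlations then continue to establish the core until $t\sim n^{3/2}$, and order $2a$ does so until $t\sim n^{(a+1)/2}$. Very high orders become necessary only when $\ln\Delta\gg\ln n$.

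The inequalities (11) and (22) hold at every time, for any interaction strength and temperature. They involve only normally ordered correlation functions, so applying them does not require individual Wigner trajectories to be interpreted as experimental runs. The estimates (13)–(15) also allow correlated phonon backgrounds, provided that (12) holds with $\sigma\to0$ and $|W|\sigma^a\to0$ for each fixed $\epsilon$.

We have not proved that a particular interacting time evolution satisfies (12). The minimality of (5) and (6) is established for the condensate reference states, and the competing states are not claimed to arise dynamically. The results are also asymptotic: the filter norms grow exponentially with $1/\epsilon$, and a test at moderate atom numbers would need optimized filters.
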